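# Segre Numbers and Graded Families of Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach Segre numbers to a graded family of ideals that need be neither Noetherian nor of finite colength. We prove that, whenever these numbers are finite, two nested families have the same asymptotic orders of vanishing if and only if their Segre numbers agree. The limits of the normalized Segre numbers of the members need not exist, and they fail as a criterion when they do. We apply the theorem to finite generation of Rees algebras, to specialization, and to plurisubharmonic functions with non-isolated singularities.

## 0. Introduction

By a theorem of Rees [R1], two nested ideals of finite colength in a formally equidimensional local ring have the same integral closure exactly when they have the same multiplicity. This theorem has been extended in two directions.

In the first, the ideals are arbitrary, and the multiplicity is replaced by a sequence $e_1,\dots,e_d$. These are the Segre numbers of Gaffney and Gassler [GG], which agree with the multiplicity sequence of Achilles and Manaresi [AM], [AR]. The criterion was proved for analytic germs in [GG], and in general by Polini, Trung, Ulrich and Validashti [PTUV].

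In the second, the powers of an ideal are replaced by a graded family $I_\bullet$ of ideals of finite colength. The multiplicity is then $\lim e(I_n)/n^d$ [ELS]. After work of Cutkosky on divisorial filtrations [C], Blum, Liu and Qi [BLQ] showed that it detects whether two nested filtrations have the same asymptotic order along every divisorial valuation.

We consider the problem of doing both at once. Base ideals of linear series and symbolic powers, for example, are in general neither Noetherian nor of finite colength. Cutkosky and Sarkar have criteria for special classes of filtrations, using the multiplicity along the top-dimensional components [CS1] or the epsilon multiplicities of the localizations [CS2]. Freitas and Jorge Pérez [FJ] study the asymptotics of the multiplicity sequences of the ideals $I_n$.

The obvious invariants, $\lim e_k(I_n)/n^k$, do not solve the problem. Already in two variables these limits may not exist, may differ for equivalent families, and may agree for inequivalent nested ones; see (1.5). We take a different limit. To an ideal we attach $d$ measures on the half-line, its *polar measures*, whose masses and first moments give its Segre numbers. In a graded family the normalized measures always converge, although mass may escape to infinity. We define the Segre numbers of the family from the limit measures, and call the family *integrable* if their masses and first moments are finite.

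Our main result is Theorem (5.1). It says that nested integrable families in an excellent normal local domain are equivalent if and only if their Segre numbers agree. In such rings it contains both extensions above. Integrable families include all families of finite colength, the base ideals of all graded linear series, and the saturated powers of any ideal (4.1). Integrability cannot be dropped (4.3), but the polar measures give a criterion with no finiteness hypothesis. We do not know whether every divisorial filtration is integrable.

The proof rests on an exact formula (3.2) for the multiplicity of an ideal to which powers of general elements of the maximal ideal have been added. It is modeled on the Lê–Iomdine formulas [Ma]. Because it holds for all decreasing sequences of exponents, and not only for large ones, it passes to the limit in a family. We then let the exponents grow at very different rates to remove the tails of the measures.

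Section 1 reviews the theory for ideals. Section 2 constructs the polar measures, Section 3 proves the truncation formula, and Section 4 treats integrability. Section 5 contains the main theorem, a criterion for finite generation, and a specialization principle. Section 6 applies the theorem to plurisubharmonic functions.

## 1. The classical theory

**(1.1) Setup.** Let $(R,\mathfrak m)$ be an excellent normal local domain of dimension $d\ge2$ with infinite residue field. All ideals are nonzero. We count $R$ as an ideal of finite colength and multiplicity $0$, and we write $e_R=e(\mathfrak m)$.

A *model* is a normal scheme, projective and birational over $\operatorname{Spec}R$. An *$\mathfrak m$-valuation* is the order of vanishing along a prime divisor $E$ of a model that maps to the closed point. Such an $E$ is a projective variety of dimension $d-1$ over $R/\mathfrak m$. The letter $v$ always denotes an $\mathfrak m$-valuation, and $v(K)$ is its minimum on an ideal $K$. Since $\overline K=\bigcap_t\overline{K+\mathfrak m^t}$, an element $x$ lies in $\overline K$ if and only if $v(x)\ge v(K)$ for all $v$; see [HS].

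**(1.2) Degrees.** Given $v$ and ideals $K_1,\dots,K_{d-1}$, choose a model $Y$ that carries the divisor $E$ of $v$ and on which the $K_i$ are invertible. Put
$$d_v(K_1,\dots,K_{d-1})=(K_1\mathcal O_Y\cdots K_{d-1}\mathcal O_Y\cdot E).$$
By the projection formula, this number does not depend on $Y$. It is nonnegative, symmetric, and additive under products in each argument. It vanishes unless $v$ is one of the finitely many Rees valuations of $K_1\cdots K_{d-1}$.

For ideals $A_i$ of finite colength and $0\ne x\in\mathfrak m$, the mixed multiplicities satisfy
$$e(A_1,\dots,A_d)=\sum_v v(A_d)\,d_v(A_1,\dots,A_{d-1}),\tag{1.2.1}$$
$$e(A_1,\dots,A_{d-1};R/xR)=\sum_v v(x)\,d_v(A_1,\dots,A_{d-1}).\tag{1.2.2}$$
These are the polarized forms of Rees' degree formula [R2]; see [C], [CM] for the intersection-theoretic version. Write $K^{[k]}$ for $K$ repeated $k$ times, and abbreviate
$$e_{[k]}(A)=e(A^{[k]},\mathfrak m^{[d-k]}),\qquad d_{v,k}(K)=d_v(K^{[k-1]},\mathfrak m^{[d-k]}).$$

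As $R$ is analytically irreducible, Izumi's theorem [R3] gives for each $v$ a constant $C_v>0$ with
$$v(x)\le C_v\operatorname{ord}_{\mathfrak m}(x)\quad\text{for all }x\neq0 .\tag{1.2.3}$$

**(1.3) Segre numbers.** For an ideal $I$ and $k=1,\dots,d$, put
$$m_{k-1}(I)=\sum_v v(\mathfrak m)\,d_{v,k}(I),\qquad j_k(I)=\sum_v v(I)\,d_{v,k}(I).$$
Set $m_d(I)=0$ and
$$e_k(I)=j_k(I)-m_k(I).$$
For an analytic germ, the $m_k(I)$ are the polar multiplicities and the $e_k(I)$ are the Segre numbers, by the intersection formulas [GG, (3.2)–(3.4)]. See [CC] for such formulas in general local rings. We use only the definitions just given.

**(1.4) Graded families.** A *graded family* is a sequence of ideals $I_\bullet=(I_n)_{n\ge1}$ with $I_nI_p\subset I_{n+p}$. To cover multiplier ideals as well, we call a sequence of ideals a *system* if one of the following holds:

* (a) $I_n^q\subset I_{nq}$ for all $n,q$;
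* (b) $I_{nq}\subset I_n^q$ for all $n,q$, and $v(I_n)/n$ is bounded for each $v$.

All limits in $n$ are taken over the positive integers directed by divisibility. For a system, the limit $v(I_\bullet)=\lim v(I_n)/n$ exists by monotonicity. In case (a) it is an infimum. Two systems are *equivalent* if $v(I_\bullet)=v(J_\bullet)$ for all $v$. For the powers of two ideals, this means that the ideals have the same integral closure.

If $R\supset\mathbb Q$, equivalent graded families also have the same order along every prime divisor $E$ of a model, whatever its center. Indeed, we may take the model and $E$ regular, and pick a closed point of $E$. Choose regular parameters there, the first of which defines $E$. The monomial valuations $v_\epsilon$ with rational weights $(1,\epsilon,\dots,\epsilon)$ are multiples of $\mathfrak m$-valuations, and they decrease to $\operatorname{ord}_E$. Exchanging two infima gives $\operatorname{ord}_E(I_\bullet)=\inf_\epsilon v_\epsilon(I_\bullet)$.

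**(1.5) Example.** In $\mathbb C[[x,y]]$, let $J_n=x^{n+1}(x,y^{a_n})$, where the $a_n$ are arbitrary positive integers. This is a graded family, because $J_nJ_p\subset(x^{n+p+2})\subset J_{n+p}$. It is equivalent to the powers of $(x)$, whose Segre numbers are $(1,0)$. But
$$e_1(J_n)=n+1,\qquad e_2(J_n)=(n+2)a_n .$$
So $e_2(J_n)/n^2$ can oscillate, or converge to any nonnegative number.

Now take $a_n=2n$ and $I_n=x^{n+2}\mathfrak m^n\subset J_n$. Then $e_1(I_n)=n+2$ and $e_2(I_n)=n(2n+2)$. For both families the normalized Segre numbers tend to $(1,2)$. Yet the families are not equivalent, since their $\mathfrak m$-adic orders are $2$ and $1$.

## 2. Polar measures

We refine the numbers in (1.3) to measures, and show that the measures converge in every system.

**(2.1) Lemma.** *If $v(K')>v(K)$, then replacing $K$ by $K+K'$ in an argument of $d_v$ does not change its value.*

**Proof.** Take a model $Y$ carrying the divisor $E$ of $v$, on which $K$ and $K+K'$ are invertible. Let $g_0,\dots,g_r$ generate $K$. Elements of $K'$ give the zero section of $(K+K')\mathcal O_Y|_E$. So the $g_i$ generate this line bundle, as well as $K\mathcal O_Y|_E$. The two resulting morphisms $E\to\mathbb P^r$ agree at the generic point, hence everywhere. The two line bundles are therefore isomorphic. ∎

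**(2.2) Definition.** The *$k$th polar measure* of an ideal $I$ is
$$\nu_k(I)=\sum_v v(\mathfrak m)\,d_{v,k}(I)\;\delta_{v(I)/v(\mathfrak m)} .$$
Its mass is $m_{k-1}(I)$ and its first moment is $j_k(I)$. It is the second derivative of the convex function
$$\Phi_k(I;t)=\int(t-s)_+\,d\nu_k(I)(s)=\sum_v\bigl(t\,v(\mathfrak m)-v(I)\bigr)_+d_{v,k}(I).$$
Note that $\Phi_k(I^n;nt)=n^k\Phi_k(I;t)$.

For ideals of finite colength, $\nu_d(I)$ encodes Teissier's Newton polygon of the pair $(I,\mathfrak m)$ [T2]. The next lemma is an algebraic form of the locality of Monge–Ampère measures under truncation [BT].

**(2.3) Lemma.** *Let $t$ be a positive integer. If $K\subset\mathfrak m^t$, then $\Phi_k(I+K;t)=\Phi_k(I;t)$. In particular,*
$$\Phi_k(I;t)=t\,e_{[k-1]}(I+\mathfrak m^t)-e_{[k]}(I+\mathfrak m^t).\tag{2.3.1}$$

**Proof.** Since $v(K)\ge t\,v(\mathfrak m)$, only valuations with $v(I)<t\,v(\mathfrak m)$ contribute to either sum. For these, $v(I+K)=v(I)$, and $d_{v,k}(I+K)=d_{v,k}(I)$ by (2.1).

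For $A=I+\mathfrak m^t$ we have $v(A)\le t\,v(\mathfrak m)$ for all $v$. So the positive part may be omitted in $\Phi_k(A;t)$, and (1.2.1) gives (2.3.1). ∎

**(2.4) Proposition.** *For every system, the limit*
$$\Phi_k(I_\bullet;t)=\lim n^{-k}\Phi_k(I_n;nt)$$
*exists for all real $t$. It equals $\int(t-s)_+\,d\nu_k(s)$ for a unique locally finite measure $\nu_k=\nu_k(I_\bullet)$ on $[0,\infty)$.*

**Proof.** Let $t>0$ be rational. For $nt$ an integer, put $A_n=I_n+\mathfrak m^{nt}$. The numbers
$$v(A_n)/n=\min\{v(I_n)/n,\ t\,v(\mathfrak m)\}$$
are monotone in $n$, in the same direction for all $v$. Applying (1.2.1) in one argument at a time shows that $n^{-k}e_{[k]}(A_n)$ is monotone. It lies between $0$ and $t^ke_R$. So the limit exists, by (2.3.1).

Convex functions on $\mathbb R$ that converge on a dense set converge locally uniformly, and their second derivatives converge vaguely. The limit is convex and vanishes for $t\le0$. Its second derivative is the required measure. ∎

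**(2.5) Definition.** The *polar measures* of a system are the $\nu_k(I_\bullet)$. Let $m_{k-1}(I_\bullet)$ be the mass and $j_k(I_\bullet)$ the first moment of $\nu_k(I_\bullet)$, and put $m_d(I_\bullet)=0$. The system is *integrable* if all these numbers are finite. Its *Segre numbers* are then
$$e_k(I_\bullet)=j_k(I_\bullet)-m_k(I_\bullet),\qquad k=1,\dots,d .$$

The degrees $d_{v,1}$ do not depend on the ideal, and $v(I_\bullet)$ is finite. Hence $m_0(I_\bullet)=e_R$ always.

For the powers of an ideal we recover (1.3). Suppose instead that $I_\bullet$ is a graded family with $\mathfrak m^t\subset I_1$. Then (2.3.1) shows that $\Phi_k(I_\bullet;\cdot)$ is affine beyond $t$. It also shows that $e_k(I_\bullet)=0$ for $k<d$, and that $e_d(I_\bullet)=\lim e(I_n)/n^d$.

In (1.5) with $a_n=2n$, the normalized measure $\nu_2(J_n)$ is an atom of mass $1/n$ at the point $2n+4$. It escapes to infinity, and $J_\bullet$ has Segre numbers $(1,0)$. Those of $I_\bullet$ are $(1,2)$.

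**(2.6) Proposition.** *Equivalent graded families have the same polar measures.*

**Proof.** Fix a rational $t>0$, and put $A_n=I_n+\mathfrak m^{nt}$ and $B_n=J_n+\mathfrak m^{nt}$. For each $v$, the numbers $v(A_n)/n$ and $v(B_n)/n$ decrease to the same limit. The sum in (1.2.1) is finite. So for any $N$ and any $K_2,\dots,K_d$ of finite colength,
$$\frac{e(B_N,K_2,\dots,K_d)}{N}\ge\inf_n\frac{e(A_n,K_2,\dots,K_d)}{n}.$$
Given $\epsilon>0$, apply this in $k$ arguments successively. We obtain $n_1,\dots,n_k$ such that, with $n=n_1\cdots n_k$,
$$\frac{e_{[k]}(B_N)}{N^k}+\epsilon\ \ge\ \frac{e(A_{n_1},\dots,A_{n_k},\mathfrak m^{[d-k]})}{n_1\cdots n_k}\ \ge\ \frac{e_{[k]}(A_n)}{n^k}.$$
By symmetry, $n^{-k}e_{[k]}(A_n)$ and $n^{-k}e_{[k]}(B_n)$ have the same limit. Now use (2.3.1). ∎

## 3. The truncation formula

We now express the multiplicity of a suitable ideal of finite colength in terms of the polar measures. Throughout, $\mathbf t=(t_1,\dots,t_d)$ is a sequence of integers with $t_1\ge\dots\ge t_d\ge1$. For an ideal $I$, put
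$$E(I;\mathbf t)=e_R\,t_1\cdots t_d-\sum_{k=1}^d\Phi_k(I;t_k)\,t_{k+1}\cdots t_d .$$
Define $E(I_\bullet;\mathbf t)$ by the same expression. Thus $E(I_\bullet;\mathbf t)=\lim n^{-d}E(I_n;n\mathbf t)$.

**(3.1) Lemma.** *Let $B$ have finite colength. Let $0\ne x\in\mathfrak m$ satisfy $v(x)=v(\mathfrak m)$ whenever $d_{v,k}(B)\ne0$. Then, for every integer $t\ge1$,*
$$e_{[k]}(B+x^tR)=t\,e_{[k-1]}(B)-\Phi_k(B;t).$$

**Proof.** Put $A=B+x^tR$. The ideals $A$ and $B$ have the same image in $R/xR$. By (1.2.2) and the choice of $x$,
$$\sum_v v(x)\,d_{v,k}(A)=\sum_v v(x)\,d_{v,k}(B)=e_{[k-1]}(B).$$
Since $v(A)=\min\{v(B),t\,v(x)\}$, it follows that
$$t\,e_{[k-1]}(B)-e_{[k]}(A)=\sum_v\bigl(t\,v(x)-v(B)\bigr)_+\,d_{v,k}(A).$$
Whenever the first factor is nonzero, (2.1) gives $d_{v,k}(A)=d_{v,k}(B)$. After this substitution we may replace $v(x)$ by $v(\mathfrak m)$. The sum becomes $\Phi_k(B;t)$. ∎

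Only finitely many valuations are involved, and $R/\mathfrak m$ is infinite. So a general element of $\mathfrak m$ satisfies the hypothesis.

**(3.2) Theorem (The truncation formula).** *Let $I$ be an ideal. Put $A_1=I+\mathfrak m^{t_1}$ and $A_k=A_{k-1}+x_k^{t_k}R$, where $x_k$ is general with respect to $A_{k-1}$ in the sense of (3.1). Then*
$$e(A_d)=E(I;\mathbf t).$$

**Proof.** By (2.3.1), $e_{[1]}(A_1)=t_1e_R-\Phi_1(I;t_1)$. For $k\ge2$ we have $A_{k-1}=I+K$ with $K\subset\mathfrak m^{t_k}$, because the exponents decrease. So (3.1) and (2.3) give
$$e_{[k]}(A_k)=t_k\,e_{[k-1]}(A_{k-1})-\Phi_k(I;t_k).$$
Solving this recursion gives the formula. ∎

For an integrable system, put
$$P(I_\bullet;\mathbf t)=\sum_{k=1}^d e_k(I_\bullet)\,t_{k+1}\cdots t_d .$$

**(3.3) Lemma.** *Given finitely many integrable systems, $\epsilon>0$ and $T>0$, there is a $\mathbf t$ with $t_d\ge T$ such that $|E-P|<\epsilon$ at $\mathbf t$ for each of them.*

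**Proof.** For each system write
$$\Phi_k(t)=t\,m_{k-1}-j_k+\tau_k(t),\qquad \tau_k(t)=\int(s-t)_+\,d\nu_k(s).$$
Integrability gives $\tau_k(t)\to0$ as $t\to\infty$. Substitute this into the definition of $E$, and use $m_0=e_R$ and $m_d=0$. We get
$$E=P-\sum_{k=1}^d\tau_k(t_k)\,t_{k+1}\cdots t_d .$$
Choose $t_d$ first, then $t_{d-1}$, and so on. At each step take $t_k$ so large that the $k$th term is less than $\epsilon/d$ for every system. ∎

Equal exponents would not suffice here, since $t^{d-k}\tau_k(t)$ need not tend to zero.

The next estimate uses Izumi's theorem in the way familiar from the case of finite colength; compare [C], [BLQ].

**(3.4) Proposition.** *Let $I_\bullet\subset J_\bullet$ be systems. Then $E(I_\bullet;\mathbf t)\ge E(J_\bullet;\mathbf t)$ for all $\mathbf t$. If $t_d\ge v(I_\bullet)/v(\mathfrak m)$, then*
$$E(I_\bullet;\mathbf t)-E(J_\bullet;\mathbf t)\ \ge\ e_R\left(\frac{v(I_\bullet)-v(J_\bullet)}{C_v}\right)^d .$$

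**Proof.** First let $A\subset B$ have finite colength, and put $\eta=v(A)-v(B)$. Choose $z\in B$ with $v(z)=v(B)$. Multiplication by $z^q$ embeds $R/(A^q:z^q)$ in $B^q/A^q$. Every element of $A^q:z^q$ has value at least $q\eta$. By (1.2.3), it lies in $\mathfrak m^{\lceil q\eta/C_v\rceil}$. Comparing lengths as $q\to\infty$ gives
$$e(A)-e(B)\ge e_R\,(\eta/C_v)^d .$$

Apply this to the ideals $A\subset B$ obtained from $I_n\subset J_n$ by (3.2). Use the exponents $n\mathbf t$, and choose elements $x_k$ that are general for both. Then
$$v(A)\ge\min\{v(I_n),\,nt_d\,v(\mathfrak m)\},\qquad v(B)\le v(J_n).$$
Divide by $n^d$ and pass to the limit. ∎

## 4. Integrability

**(4.1) Proposition.** *A system $I_\bullet$ is integrable in each of the following cases.*

*(i) It is a graded family, and $I_n\subset I_1^n:\mathfrak m^\infty$ for all $n$.*

*(ii) $R$ is the local ring at a closed point of a normal projective variety $X\subset\mathbb P^N$ over an algebraically closed field. For some integer $c$, each $I_n$ is the stalk of an ideal sheaf $\mathcal I_n$ with $\mathcal I_n(cn)$ globally generated.*

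**Proof.** The measures that converge vaguely to $\nu_k(I_\bullet)$ have mass $n^{1-k}m_{k-1}(I_n)$ and first moment $n^{-k}j_k(I_n)$. It suffices to bound these. On a model where an ideal $K$ is invertible, write $D_K$ for its divisor. Write $D_K^0$ for the part of the cycle $[D_K]$ over the closed point.

(i) Let $I\subset J\subset I:\mathfrak m^\infty$. Then $G=D_I-D_J$ is an effective Cartier divisor supported over the closed point, and $J\mathcal O_Y=I\mathcal O_Y(G)$. Let $\Theta$ be a product of $d-2$ globally generated line bundles. Put $D'=[D_I]-D_I^0$. By commutativity of intersections of divisors [Fu, 2.4],
$$(G\cdot\Theta\cdot[D_{\mathfrak m}])=-(\mathfrak m\mathcal O_Y\cdot\Theta\cdot[G])\le0,$$
$$(G\cdot\Theta\cdot D_I^0)=-(I\mathcal O_Y\cdot\Theta\cdot[G])-(G\cdot\Theta\cdot D')\le0 .$$
The last inequality holds because no component of $D'$ lies in $G$.

So replacing $I$ by $J$ in one argument of $d_v$ increases neither $\sum v(\mathfrak m)d_v$ nor $\sum v(I)d_v$. Since $v(J)\le v(I)$, we get $m_{k-1}(J)\le m_{k-1}(I)$ and $j_k(J)\le j_k(I)$. Apply this to $I_1^n\subset I_n$.

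(ii) Work on the normalized blowup of the product of $\mathcal I_n$ with the ideal of the point. Let $H$ be the pullback of the hyperplane class. The divisors $L=cnH-D_{\mathcal I_n}$ and $M=H-D_{\mathfrak m}$ are nef, and $H$ is trivial over the point. Hence
$$j_k(I_n)=(L^{k-1}M^{d-k}\cdot D^0_{\mathcal I_n})\le(L^{k-1}M^{d-k}\cdot cnH)\le(cn)^k\deg X .$$
In the same way, $m_{k-1}(I_n)\le(cn)^{k-1}\deg X$. ∎

Case (i) includes all graded families of finite colength, the saturated powers of any ideal, and the symbolic powers of a prime of dimension one. Case (ii) includes the base ideals of every graded linear series whose members are nonempty.

**(4.2) Proposition.** *If $R\supset\mathbb Q$, the Segre numbers of an integrable system are nonnegative.*

**Proof.** This is clear for $k=d$, so let $k<d$. For an ideal $I$, take a regular model on which $I\mathfrak m$ is invertible, and fix $t>0$. Write $D_{\mathfrak m}=Z+Z'$ and $D_I=W+W'$. Here $Z$ and $W$ consist of the components over the closed point with $v(I)<t\,v(\mathfrak m)$. Put $\Theta=(I\mathcal O_Y)^{k-1}(\mathfrak m\mathcal O_Y)^{d-k-1}$. Then
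$$\int_{[0,t)}s\,d\nu_k(I)-\nu_{k+1}(I)[0,t)=(ZW'-WZ')\cdot\Theta=\bigl(Z(W'-tZ')+(tZ-W)Z'\bigr)\cdot\Theta .$$
Both products on the right are of effective divisors with no common component. So the expression is nonnegative.

Apply this to the ideals $I_n$, and pass to the limit at values of $t$ that are not atoms of the limit measures. Then let $t\to\infty$. ∎

**(4.3) Example.** Let $Q\subset\mathbb R^2$ be the sum of the positive quadrant and the convex hull of the points $(1+2^{-i},\,2^i-1)$, $i\ge0$. Let $I_n\subset\mathbb C[[x,y]]$ be generated by the monomials with exponents in $nQ$.

A compact edge of a Newton polygon with slope at most $-1$ contributes an atom to $\nu_2$. Its mass is the width of the edge, and it sits at the vertical intercept of the line through the edge. So $\nu_2(I_\bullet)$ has an atom of mass $2^{-i-1}$ beyond $2^{2i+1}$ for each $i$.

Thus $(j_1,m_1,j_2)=(2,1,\infty)$. For the inequivalent subfamily $\mathfrak m^nI_n$, these numbers are $(3,2,\infty)$. Both families would have Segre numbers $(1,\infty)$.

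## 5. Rees' theorem and specialization

**(5.1) Theorem.** *Let $I_\bullet\subset J_\bullet$ be systems.*

*(i) If they are integrable, then in the lexicographic order*
$$(e_1(I_\bullet),\dots,e_d(I_\bullet))\ge(e_1(J_\bullet),\dots,e_d(J_\bullet)).$$

*(ii) If moreover $e_k(I_\bullet)=e_k(J_\bullet)$ for $k<d$, then for every $v$*
$$e_d(I_\bullet)-e_d(J_\bullet)\ge e_R\left(\frac{v(I_\bullet)-v(J_\bullet)}{C_v}\right)^d .$$

*(iii) Two nested integrable graded families are equivalent if and only if their Segre numbers agree. Two arbitrary nested graded families are equivalent if and only if their polar measures agree.*

**Proof.** Put $\Delta_k=e_k(I_\bullet)-e_k(J_\bullet)$. Fix $v$, and let $b\ge0$ be the right side of the inequality in (ii). By (3.3) and (3.4), for every $\epsilon>0$ there are sequences $\mathbf t$, with $t_d$ arbitrarily large, such that
$$\sum_{k=1}^d\Delta_k\,t_{k+1}\cdots t_d\ \ge\ b-2\epsilon .$$
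Each product $t_{k+1}\cdots t_d$ is at least $t_d$ times the next one. So the first nonzero $\Delta_k$ is positive, which proves (i). If $\Delta_k=0$ for $k<d$, then $\Delta_d\ge b$, which proves (ii).

In (iii), equivalence implies equality of the polar measures by (2.6), and hence of the Segre numbers. Equality of the Segre numbers implies equivalence by (ii). Finally, equality of the polar measures gives $E(I_\bullet;\mathbf t)=E(J_\bullet;\mathbf t)$ for all $\mathbf t$, and equivalence follows from (3.4). ∎

**(5.2) Corollary.** *The Rees algebra of a graded family $J_\bullet$ is finitely generated if and only if $J_\bullet$ is integrable and there is an $r$ with*
$$e_k(J_r)=r^ke_k(J_\bullet)\qquad\text{for }k=1,\dots,d .$$

**Proof.** The polar measures of $(J_{rq})_q$ are rescalings of those of $J_\bullet$. So the two families are integrable together, and the first has Segre numbers $r^ke_k(J_\bullet)$. If the algebra is finitely generated, then for some $r$ we have $J_{rq}=J_r^q$ for all $q$. This gives the condition.

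Conversely, the condition and (5.1) show that $(J_r^q)_q$ and $(J_{rq})_q$ are equivalent. So $v(J_{rq})\ge q\,v(J_r)$ for all $v$ and $q$, and hence
$$J_q^r\subset J_{rq}\subset\overline{J_r^q}.$$
Thus $R\oplus\bigoplus_q J_qT^q$ is integral over $R[J_rT^r]$, and it lies in a finite extension of the fraction field of that ring. Since $R$ is excellent, it is a finite module over $R[J_rT^r]$. ∎

We turn to a fiberwise form, for graded families, of the principle of specialization of integral dependence [T1], [GG].

**(5.3) Setup.** Let $X\to S$ be a smooth morphism of complex varieties of relative dimension $d$, with $S$ irreducible, and let $\sigma$ be a section. Fix $s_0\in S$. For a graded family of ideal sheaves on $X$, let $I_\bullet(s)$ be the induced family in the local ring of the fiber at $\sigma(s)$. Assume that $I_1(s_0)\ne0$. A property holds for *very general* $s$ if it holds outside a countable union of proper subvarieties.

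**(5.4) Theorem (Specialization).** *Suppose that $I_\bullet(s)$ is integrable for $s=s_0$ and for very general $s$.*

*(i) The Segre numbers of $I_\bullet(s_0)$ are lexicographically at least those of $I_\bullet(s)$ for very general $s$.*

*(ii) Suppose they are equal. If $I_\bullet\subset J_\bullet$, and $I_\bullet(s)$ is equivalent to $J_\bullet(s)$ for very general $s$, then $I_\bullet(s_0)$ is equivalent to $J_\bullet(s_0)$.*

**Proof.** Work in affine neighborhoods of $s_0$ and $\sigma(s_0)$. Let $U$ be a finite-dimensional space of functions generating the ideal of $\sigma(S)$. Fix $n$ and $\mathbf t$, and form the ideal $A_d$ of (3.2) from $I_n(s)$ and arbitrary $x_2,\dots,x_d\in U$.

Its multiplicity is Zariski upper semicontinuous on $S\times U^{d-1}$ [Li, §3]. For fixed $s$, the tuples allowed in (3.2) are Zariski dense. So $E(I_n(s);\mathbf t)$ is the minimum of this multiplicity over $U^{d-1}$, and it is therefore upper semicontinuous in $s$. There are only countably many pairs $(n,\mathbf t)$. Hence, for very general $s$,
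$$E(I_\bullet(s_0);\mathbf t)\ge E(I_\bullet(s);\mathbf t)\quad\text{for all }\mathbf t.$$
Now (i) follows from (3.3), as in the proof of (5.1).

The same inequality holds for $J_\bullet$. With (3.4) and (2.6), it gives
$$E(I_\bullet(s_0);\mathbf t)\ge E(J_\bullet(s_0);\mathbf t)\ge E(J_\bullet(s);\mathbf t)=E(I_\bullet(s);\mathbf t).$$
By (3.3), the outer terms can be made arbitrarily close, with $t_d$ arbitrarily large. So (3.4) proves (ii). ∎

## 6. Plurisubharmonic functions

**(6.1) Setup.** Let $X$ be a complex projective manifold of dimension $d\ge2$, let $x\in X$, and let $\varphi\not\equiv-\infty$ be quasi-plurisubharmonic on $X$. Let $I_n$ be the stalk at $x$ of the multiplier ideal $\mathcal J(n\varphi)$. We use three known facts.

* $I_{nq}\subset I_n^q$, by subadditivity [DEL].
* $\mathcal J(n\varphi)(cn)$ is globally generated for some $c$ independent of $n$, by Nadel vanishing and Castelnuovo–Mumford regularity [La].
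* $v(I_n)/n$ converges to the generic Lelong number $v(\varphi)$ along the divisor of $v$. Moreover, $v(\varphi)=v(\psi)$ for all $v$ centered at $x$ if and only if $\mathcal J(a\varphi)_x=\mathcal J(a\psi)_x$ for all $a>0$ [BFJ], [GZ].

So $I_\bullet$ is a system of type (b), and it is integrable by (4.1)(ii). Put $e_k(\varphi,x)=e_k(I_\bullet)$. These numbers are finite and nonnegative, and $e_1(\varphi,x)$ is the Lelong number.

Suppose $\varphi=a\log|I|+O(1)$ near $x$. By Skoda's theorem [La], for large $n$,
$$I^{\lceil an\rceil}\subset I_n\subset I^{\lfloor an\rfloor-d+1}.$$
So (2.3.1) gives $e_k(\varphi,x)=a^ke_k(I)$. Thus our numbers extend those defined by Monge–Ampère products for analytic singularities [ASWY].

For isolated singularities, criteria of the following kind were studied by Kim and Rashkovskii [KR]. Here there is no restriction on the polar sets.

**(6.2) Corollary.** *Let $\varphi$ and $\psi$ be quasi-plurisubharmonic on $X$, with $\varphi\le\psi+O(1)$ near $x$. Then $\mathcal J(a\varphi)_x=\mathcal J(a\psi)_x$ for all $a>0$ if and only if $e_k(\varphi,x)=e_k(\psi,x)$ for $k=1,\dots,d$.*

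**Proof.** The numbers depend only on the multiplier ideals, which gives one implication. Conversely, the two systems are nested and integrable. If their Segre numbers agree, then (5.1)(ii) gives $v(\varphi)=v(\psi)$ for every $v$ centered at $x$. The third fact in (6.1) finishes the proof. ∎
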